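\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf$\bullet$ #1. }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\newcommand{\e}{\varepsilon}
\newcommand{\V}{\hat{\mathcal V}}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathbf H}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}

\title{A short route to the quantum Lenard--Balescu equation and its semi-classical limit}
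\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Bihan derived the quantum Lenard--Balescu operator from a mean-field particle system on short times. He also solved the resulting equation uniformly in $\hbar$, near and far from equilibrium, and proved its semi-classical limit. We give shorter proofs of his three theorems.

For the derivation, one moment bound and a scalar Volterra equation replace the cumulant hierarchy and the two-particle resolvent. For the equation, we write the collision operator as a superposition of one-dimensional difference operators. The same estimates then serve both Cauchy theories, and the rate of convergence improves from $\hbar$ to $\hbar^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{General presentation}
Let $d\ge2$, $\mathbb T_L=(\R/L\mathbb Z)^d$ and $\mathbb Z_L^d=(2\pi/L)\mathbb Z^d$. Consider $N$ particles in $\mathbb T_L$, at density $\mu=NL^{-d}$, with Hamiltonian
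\[
H_N=\sum_j\frac{p_j^2}2+\frac1\mu\sum_{j<l}\mathcal V(x_j-x_l),\qquad p=-i\hbar\nabla .
\]
The potential is real and radial, and $\V(k)=\int\mathcal V(x)e^{-ik\cdot x}dx$. Given a probability density $\Phi_0$ on $\R^d$, let $F_0=c_L\Phi_0(p)$, normalized by $\tr F_0=1$, and let $F_N(t)=e^{-itH_N/\hbar}F_0^{\otimes N}e^{itH_N/\hbar}$.

\paragraph{The effective equation}
The Hartree flow leaves $F_0$ unchanged. The slow evolution of the velocities is measured by
\[
\mathcal C_N(t,\psi):=\mu\frac{d}{dt}\tr\big(\psi(p_1)F_N(t)\big).
\]
Following Balescu \cite{Bal}, one expects it to be governed by
\begin{gather}
\partial_t\Phi=Q_\hbar(\Phi),\tag{QLB}\label{QLB}\\
Q_\hbar(\Phi)(v)=\frac{2\pi}{\hbar^2}\iint\frac{\V(k)^2\,\delta(k\cdot(v_*-v-\hbar k))}{|\e_\hbar(\Phi,k,v+\frac{\hbar k}2)|^2}\big(\Phi(v+\hbar k)\Phi(v_*-\hbar k)-\Phi(v)\Phi(v_*)\big)\frac{dk\,dv_*}{(2\pi)^d},\notag\\
\e_\hbar(\Phi,k,v)=1+\V(k)\int\frac{\Phi(v_*+\frac{\hbar k}2)-\Phi(v_*-\frac{\hbar k}2)}{\hbar k\cdot(v-v_*)-i0}\,dv_*.\notag
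\end{gather}
The prefactor is printed as $2/\hbar^2$ in \cite{LB}. The factor $\pi$ comes out of the proof of Theorem \ref{T1}, and elsewhere it only rescales time. The sign in $\e_\hbar$ is the one that gives the classical dielectric constant as $\hbar\to0$.

\begin{notation}
We write $\jb v=(1+|v|^2)^{1/2}$, and $\|\cdot\|$ for $L^2$, Hilbert and operator norms. For $k\neq0$, set $\hat k=k/|k|$, $h=\hbar|k|$, $u=\hat k\cdot v$ and
\begin{gather*}
f_\pm=f(v\pm\tfrac{\hbar k}2),\qquad Af=\frac{f_++f_-}2,\qquad Df=\frac{f_+-f_-}h=\int_{-1/2}^{1/2}\partial_uf(v+s\hbar k)\,ds,\\
Rf(u)=\int_{k^\perp}f(u\hat k+w)\,dw,\qquad \HH\phi(u)=\int\frac{\phi(u')\,du'}{u-u'-i0},\qquad d\nu=\frac{\pi|k|\V(k)^2}{(2\pi)^d}dk .
\end{gather*}
The letter $T$ stands for $A$ or $D$. Functions of $u$ are also regarded as functions of $v$. The operator $\HH$ is bounded on every $H^s(\R)$, and $\Im\HH\phi=\pi\phi$ for real $\phi$.
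\end{notation}

\paragraph{The flux form and the classical equation}
In this notation $\e=\e_\hbar(\Phi)=1+\V\,\HH RD\Phi$, and
\begin{equation}\label{flux}
Q_\hbar(\Phi)=\int D\J_k(\Phi)\,d\nu,\qquad \J_k(\Phi)=\frac{\Phi_+R\Phi_--\Phi_-R\Phi_+}{h|\e|^2}=\frac{(RA\Phi)D\Phi-(RD\Phi)A\Phi}{|\e|^2}.
\end{equation}
Indeed $Q_\hbar=\int\frac2h(\J_k)_+d\nu$ by definition, and $\J_{-k}=-\J_k$. For $\hbar=0$ we have $A=1$ and $D=\partial_u$, and \eqref{flux} defines the classical Lenard--Balescu equation
\begin{equation}\tag{CLB}\label{CLB}
\partial_t\Phi=Q_0(\Phi).
\end{equation}
Solutions are understood in the sense $\Phi(t)=\Phi(0)+\int_0^tQ_\hbar(\Phi)$.

Equation \eqref{CLB} was justified on short times in \cite{Due,DS}, and kinetic times are reached for a truncated model in \cite{DL}. Its Cauchy theory is due to Duerinckx and Winter \cite{DW}, with an inhomogeneous extension by Jung and Nguyen \cite{JN}. The three quantum results below are due to Le Bihan \cite{LB}, whose proofs are the only ones known to us. No result of these papers is used in our proofs.

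\subsection{Statement of the results}
\subsubsection{Short time validity}
Here $\hbar>0$ is fixed.
\begin{assumption}\label{A1}
$\mathcal V\in C_c^\infty(\R^d)$.
\end{assumption}

\begin{theorem}\label{T1}
Let Assumption \ref{A1} hold. Suppose that $\jb v^{2d}(1-\Delta)\Phi_0$ is bounded and that
\begin{equation}\label{Pen}
\inf_{k\ne0,\ \Im\zeta<0}\Big|1+\V(k)\int\frac{RD\Phi_0(u)}{\zeta-u}\,du\Big|>0 .
\end{equation}
This Penrose condition holds in particular if $\|\V\|_{L^\infty}\sum_{j\le2}\|\jb v^{2d}\nabla^j\Phi_0\|_{L^\infty}<\frac12$. Let
\begin{equation}\label{scal}
\tau_N\to\infty,\qquad\tau_N=o(\log N),\qquad\tau_N^2=o(L),\qquad L\le N^{1/(7d)}.
\end{equation}
Then $\mathcal C_N(\tau_Nt,\psi)\to\int\psi\,Q_\hbar(\Phi_0)$ for all $t>0$ and $\psi\in C_c^\infty(\R^d)$. Moreover, for $\psi\in C_c^\infty(\R^+\times\R^d)$,
\begin{equation}\label{weak}
\int_0^\infty\mathcal C_N(\tau_Nt,\psi(t))\,dt\longrightarrow\int_0^\infty\!\!\int\psi\,Q_\hbar(\Phi_0)\,dv\,dt .
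\end{equation}
\end{theorem}

\begin{remark}
The limit \eqref{weak} is the conclusion of \cite[Theorem 1]{LB}. The scaling printed there needs a correction. It allows $\mu=\log N$ and $\tau_N=\mu\log\log N$, and then the left side of \eqref{weak} is $O(\mu/\tau_N)\to0$ by integration by parts. The proof in \cite{LB} takes $L^d\tau_N/\hbar=(\log N)^{1-\alpha}$ and ends with an error $\hbar L^{-1}e^{C\tau_N/\hbar}$. Whenever that error tends to zero, \eqref{scal} holds. Our range also contains the announced times $\tau_N=(\log N)^{1-\delta}$, for instance with $L=(\log N)^2$. Neither proof covers $L\lesssim\tau_N^2$.

The smallness hypothesis serves in \cite{LB} only to obtain \eqref{Pen}. Its norm, written $\|\jb v^{2d}\jb\nabla^2\Phi_0\|_{L^\infty}$, is used there to bound derivatives pointwise, so we read it as above. With $1-\Delta$ in place of $\jb\nabla^2$, we verify \eqref{Pen} with $\frac13$ in place of $\frac12$.
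\end{remark}

\paragraph{Ideas of the proof}
In \cite{LB}, cumulants of all orders are estimated by the method of \cite{PPS}, and the two-particle equation is solved by contour integration. We work instead with the fluctuations of one-particle observables, of which $\mathcal C_N$ is a covariance. A fourth moment bound linearizes their Heisenberg equation. The result is a Volterra equation, whose solution gives $Q_\hbar$ in two lines.

This is a rigorous quantum version of the formal computation of Klimontovich and Rostoker \cite{Kli,Ros}. See \cite{Lan} for classical Gaussian fluctuations and \cite{GP} for quantum empirical measures. For the moment bound we purify the state, a device also used in \cite{BJPSS}, and count excitations as in \cite{Pic}. Truncating the count at the density is an idea from \cite{DFPP,PePS}.

\subsubsection{The equation near equilibrium}
Let $M=(2\pi)^{-d/2}e^{-|v|^2/2}$, and let $\mathcal H^r$ have the norm $\|g\|_r^2=\sum_{j\le r}\|(\nabla-\frac v2)^jg\|^2$.
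\begin{assumption}\label{A2}
$\V$ is continuous, $\V>-1$, and $\V(k)^2\lesssim\jb k^{-d-3-\eta}$ for some $\eta>0$.
\end{assumption}

\begin{theorem}\label{T2}
Let Assumption \ref{A2} hold and let $r\ge5$. There are $\hbar_0,\delta_0,C>0$ such that the following holds if $\|g_0\|_r\le\delta_0$.
\begin{itemize}
\item \emph{Cauchy problem.} For $0<\hbar<\hbar_0$, \eqref{QLB} has a unique solution $M+\sqrt Mg_\hbar$ with $g_\hbar\in C_b(\R^+,\mathcal H^r)$ and $g_\hbar(0)=g_0$. It satisfies $\sup_t\|g_\hbar(t)\|_r\le C\|g_0\|_r$.
\item \emph{Semi-classical limit.} There is a solution $M+\sqrt Mg_\infty$ of \eqref{CLB} in the same class such that $g_\hbar(t)\rightharpoonup g_\infty(t)$ in $\mathcal H^r$, locally uniformly in $t$, and
\[\|g_\hbar(t)-g_\infty(t)\|\le C\hbar^2t\,\|g_0\|_r\qquad(t\ge0).\]
\end{itemize}
\end{theorem}

\begin{remark}
The condition $\V>-1$ is not listed in \cite{LB}, which takes the non-vanishing of $\e_0(M)$ from \cite{DW}, where $\V\ge0$. It is necessary for that property, since $\e_0(M,k,0)=1+\V(k)$. Also, the uniform bound is printed in \cite{LB} with $C=1$. Remark \ref{C1} shows that this value is impossible.
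\end{remark}

\subsubsection{The equation far from equilibrium}
Let $H^n_m$ have the norm $\|\jb v^m\cdot\|_{H^n}$.
\begin{assumption}\label{A3}
$\V(k)^2\lesssim\jb k^{-2d-3-\eta}$ for some $\eta>0$.
\end{assumption}

\begin{theorem}\label{T3}
Let Assumption \ref{A3} hold, $n\ge5$ and $m\ge\frac d2+4$. Let $0\le\Phi_0\in H^n_m$ satisfy $\inf|\e_0(\Phi_0)|>0$. There are $\hbar_0,t_*,C>0$ such that the following holds.
\begin{itemize}
\item \emph{Cauchy problem.} For $0<\hbar<\hbar_0$, \eqref{QLB} has a unique solution $\Phi_\hbar\in C([0,t_*],H_m^{n-1})$ with datum $\Phi_0$. It satisfies $\sup_t\|\Phi_\hbar(t)\|_{H^n_m}\le C$.
\item \emph{Semi-classical limit.} $\Phi_\hbar$ converges in $C([0,t_*],H_m^{n-1})$ to a solution $\Phi_\infty$ of \eqref{CLB}, and $\|\jb v^m(\Phi_\hbar-\Phi_\infty)(t)\|\le C\hbar^2t$.
\end{itemize}
\end{theorem}
This contains \cite[Theorem 3]{LB}, whose regularity index is $n-1$. No derivative is lost in our bound.

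\paragraph{Ideas of the proofs}
We keep from \cite{Guo,DW,LB} the energy method and the proof of coercivity by contradiction. The discrete difference norm and its insensitivity to the weight come from \cite{LB}. We reprove the latter on the Fourier side, in the spirit of \cite{ADVW}. The use of Radon transforms, and the observation that the non-local terms are of lower order, go back to \cite{DW}.

The simplification is that we never integrate in $k$ at fixed $(v,v_*)$. That operation produces in \cite{LB} kernels of size $|v-v_*|^{-3}$, which then require cut-offs, cancellation lemmas and singular convolution estimates. At fixed $k$, the coefficients in \eqref{flux} depend on the single variable $u$. The non-linear estimates reduce to H\"older's inequality on the line, and the Fourier slice formula shows that all non-local terms are compact.

\section{Short time validity of the quantum Lenard--Balescu equation}
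In this section, constants may depend on $\hbar,\mathcal V,\Phi_0,\psi$, but not on $N,L,k,t$. We take $\psi$ real and $L,\mu\ge1$. Sums over $k$ or $q$ run over $\mathbb Z_L^d\setminus\{0\}$, so that $\sum\jb k|\V(k)|\lesssim L^d$.

\subsection{A priori estimate of the fluctuations}
Operators act by left multiplication on Hilbert--Schmidt operators, and scalar products are antilinear on the left. Let $\varphi=F_0^{1/2}$ and $\Omega=\varphi^{\otimes N}$, so that $\tr(BF_0^{\otimes N})=\jb{\Omega,B\Omega}$. For a bounded one-particle operator $a$, set
\[
X(a)=\frac1{\sqrt N}\sum_j(a_j-\tr F_0a),\quad X_t(a)=e^{itH_N/\hbar}X(a)e^{-itH_N/\hbar},\quad a^t=e^{itp^2/2\hbar}ae^{-itp^2/2\hbar}.
\]
Let $e_k$ be multiplication by $e^{ik\cdot x}$. Up to a constant, which we drop,
\begin{equation}\label{ham}
H_N=H^0+\frac12\sum_k\V(k)X(e_k)^*X(e_k),\qquad H^0=\sum_j\frac{p_j^2}2.
\end{equation}

\begin{prop}\label{mom}
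$\|X_t(a)X_t(b)\Omega\|\lesssim L^{2d}e^{Ct}\|a\|\|b\|$.
\end{prop}
\begin{proof}
\step1 Let $P^\perp=1-|\varphi\rangle\langle\varphi|$ and $\N=\sum_jP_j^\perp$. For $f\perp\varphi$, let $c(f)=N^{-1/2}\sum_j|\varphi\rangle\langle f|_j$ and $\N(f)=\sum_j|f\rangle\langle f|_j$. By Cauchy--Schwarz $c(f)^*c(f)\le\N(f)$, and a direct computation gives $[c(f),c(f)^*]\le\|f\|^2$. If $\tr F_0a=0$, then
\[
X(a)=c(a\varphi)^*+c(a^*\varphi)+N^{-1/2}\sum_j(P^\perp aP^\perp)_j .
\]
Hence $X(a)$ changes $\N$ by at most one, and
\begin{equation}\label{XN}
\tfrac13X(a)^*X(a)\le\N(a\varphi)+\N(a^*\varphi)+\|a\|^2(1+\N^2/N)\le3\|a\|^2(\N+1).
\end{equation}
With $\Psi(t)=e^{itH^0/\hbar}e^{-itH_N/\hbar}\Omega$, we obtain for all $a,b$
\[
\|X_t(a)X_t(b)\Omega\|=\|X(a^t)X(b^t)\Psi\|\lesssim\|a\|\|b\|\,\|(\N+1)\Psi\|.
\]

\step2 We have $i\hbar\partial_t\Psi=I\Psi$ with $I=\frac12\sum\V(k)X(e_k^t)^*X(e_k^t)$. Since $F_0$ is a function of $p$, the vectors $e_k^t\varphi$ are orthonormal and orthogonal to $\varphi$. Thus $\sum_k\N(e^t_k\varphi)\le\N$, and \eqref{XN} gives
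\begin{equation}\label{Bessel}
\sum_k|\V(k)|X(e_k^t)^*X(e_k^t)\lesssim\N+L^d+\N^2/\mu .
\end{equation}
Let $w(n)=L^d+\min(n,\mu)$ and $\Psi_n=\mathbf 1_{\N=n}\Psi$. Then
\[
\frac d{dt}\|w(\N)\Psi\|^2\lesssim\sum_{|n-n'|\le2}|w(n)^2-w(n')^2|\,|\jb{\Psi_n,I\Psi_{n'}}| .
\]
Only $n,n'\le\mu+2$ contribute. For these, the first factor is $O(w(n))$, and the second is $O(w(n)\|\Psi_n\|\|\Psi_{n'}\|)$ by \eqref{Bessel}. Gronwall's lemma gives $\|w(\N)\Psi\|\le L^de^{Ct}$. Finally, $n+1\le L^dw(n)$ for $n\le N$.
\end{proof}

\subsection{The effective equation for the fluctuations}
Write $B\circ B'=\frac12(BB'+B'B)$. Differentiating $X_s(a^{t-s})$ in $s$ and using \eqref{ham}, we get the exact identity
\begin{equation}\label{Duh}
X_t(a)=X(a^t)+\frac i\hbar\sum_q\V(q)\int_0^tX_s(e_{-q})\circ\Big(\tr F_0[e_q,a^{t-s}]+\frac{X_s([e_q,a^{t-s}])}{\sqrt N}\Big)ds .
\end{equation}
For a bounded function $\theta(v)$, let $a_k[\theta]=e_k\,\theta(p+\frac{\hbar k}2)$. Let $\int_L$ denote $c_L$ times the sum over $v\in\frac{\hbar k}2+\hbar\mathbb Z_L^d$. On plane waves one checks that
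\begin{gather}
a_k[\theta]^t=a_k[e^{itk\cdot v}\theta],\qquad[e_k,\psi(p)]=-h\,a_k[D\psi],\qquad\tr F_0[e_q,a_k[\theta]]=-h\,\mathbf 1_{q=-k}\int_L\theta D\Phi_0,\notag\\
\jb{X(a_k[\theta])\Omega,X(a_k[\theta'])\Omega}=\int_L\bar\theta\theta'\,(\Phi_0)_- .\label{cov}
\end{gather}
Set $\Xi_\theta(t)=X_t(a_k[\theta])\Omega$, leaving $k$ implicit. Apply \eqref{Duh} to $a=\psi(p)$, and change $k$ into $-k$ in one half of the symmetrized product. This gives
\begin{equation}\label{CN}
\mathcal C_N(t,\psi)=L^{-d}\sum_k|k|\V(k)\,\Im\jb{\Xi_1(t),\Xi_{D\psi}(t)} .
\end{equation}
From now on $\theta\in\{1,D\psi\}$. Let $*$ denote convolution in time on $[0,t]$, and put
\[
K_\theta(t)=i|k|\V(k)\int\theta e^{itk\cdot v}D\Phi_0\,dv,\qquad\eta_N(t)=\frac{\jb t^2}L+\frac{L^{3d}e^{Ct}}{\sqrt N}.
\]
We claim that
\begin{equation}\label{Vol}
\Xi_\theta(t)+K_\theta*\Xi_1(t)=X(a_k[e^{itk\cdot v}\theta])\Omega+O\Big(\eta_N(t)\big(1+\sup_{[0,t]}\|\Xi_1\|\big)\Big).
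\end{equation}
Indeed, apply \eqref{Duh} to $a_k[\theta]$. The quadratic term is $O(N^{-1/2}L^{3d}e^{Ct})$ by Proposition \ref{mom}. The linear term is $-K_\theta*\Xi_1$, except that $\int_L$ replaces $\int dv$ in $K_\theta$. Convolution with the kernel of $(1-\Delta)^{-1}$ gives $|\Phi_0|+|\nabla\Phi_0|\lesssim\jb v^{-2d}$. Hence $c_L=(2\pi\hbar/L)^d(1+O(1/L))$, and the Riemann sum differs from $K_\theta(t)$ by $O(|\V(k)|(1+t|k|)/L)=O(\jb t/L)$. This proves \eqref{Vol}.

\subsection{Identification of the collision operator}
\begin{proof}[Proof of Theorem \ref{T1}]
\step1 \emph{Solution of \eqref{Vol}.} For $\Im\zeta\le0$, write $\tilde K(\zeta)=\int_0^\infty K(s)e^{-is|k|\zeta}ds$. On the real line,
\[
\tilde K_\theta=\V\,\HH R(\theta D\Phi_0),\qquad 1+\tilde K_1=\e:=\e_\hbar(\Phi_0).
\]
The functions $R(\theta D\Phi_0)$ are bounded in $H^1(\R)$ uniformly in $k$. For $\theta=1$, this follows from $(1-\partial_u^2)R\Phi_0=R(1-\Delta)\Phi_0$. For $\theta=D\psi$, it holds because $\Phi_0\in H^2$ and $\theta$ is supported at bounded distance from $\R k$.

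By \eqref{Pen}, $\tilde K_\theta/(1+\tilde K_1)$ therefore lies in the Hardy space of the lower half-plane, with boundary values bounded in $H^1(\R)$. By the Paley--Wiener theorem it equals $\tilde\Gamma_\theta$ for some function $\Gamma_\theta$ on $\R^+$. Plancherel and Cauchy--Schwarz give
\begin{equation}\label{tail}
\int_t^\infty(|K_\theta|+|\Gamma_\theta|)\lesssim\jb{|k|t}^{-1/2}.
\end{equation}
Let $S_\theta$ be the right side of \eqref{Vol}. Since $K_\theta=\Gamma_\theta+\Gamma_\theta*K_1$, we have $\Xi_\theta=S_\theta-\Gamma_\theta*S_1$. If $\eta_N(t)$ is small, this gives first $\sup_{[0,t]}\|\Xi_1\|\lesssim1$, and then
\begin{equation}\label{dress}
\Xi_\theta(t)=X(a_k[e^{itk\cdot v}B_\theta])\Omega+O\big(\eta_N(t)+\jb{|k|t}^{-1/2}\big),\qquad B_\theta=\theta-\frac{\tilde K_\theta(u)}\e .
\end{equation}

\step2 \emph{The limit.} By \eqref{scal}, $\eta_N(\tau_Nt)\to0$ locally uniformly in $t$. Insert \eqref{dress} into \eqref{CN} and use \eqref{cov}. The phases cancel, and what remains is a Riemann sum in $(k,v-\frac{\hbar k}2)$. Its integrand is continuous for $k\ne0$ by \eqref{tail}, and is $O(|k\V|\,(\Phi_0)_-)$. So, for $t>0$ and $\theta=D\psi$,
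\[
\mathcal C_N(\tau_Nt,\psi)\longrightarrow\iint|k|\V\,\Im(\bar B_1B_\theta)\,(\Phi_0)_-\frac{dv\,dk}{(2\pi)^d}.
\]
Since $B_1=1/\e$,
\[
\Im(\bar B_1B_\theta)=\frac{\Im(\theta\e-\tilde K_\theta)}{|\e|^2}=\pi\V\,\frac{\theta\,RD\Phi_0-R(\theta D\Phi_0)}{|\e|^2}.
\]
Using $\int f\,Rg\,dv=\int g\,Rf\,dv$, we find that the limit is $-\iint D\psi\,\J_k(\Phi_0)\,dv\,d\nu=\int\psi\,Q_\hbar(\Phi_0)$. The same estimates bound $\mathcal C_N(\tau_Nt,\psi(t))$ uniformly, and \eqref{weak} follows by dominated convergence.

\step3 \emph{Smallness implies \eqref{Pen}.} Let $\phi=R\Phi_0\ge0$ and $\kappa_j=\|\jb v^{2d}\nabla^j\Phi_0\|_{L^\infty}$. We have $R\jb v^{-2d}=c_d\jb u^{-d-1}\le\frac\pi2\jb u^{-3}$, since $c_2=c_3=\frac\pi2$ and $c_{d+2}=\frac\pi{2d}c_d$. Thus $\|\phi^{(j)}\|_{L^\infty}\le\frac\pi2\kappa_j$ and $\|\phi'\|_{L^1}\le\pi\kappa_1$.

In $\Re\HH\phi'$, split the kernel $1/x$ into $\operatorname{sgn}(x)\min(1,1/|x|)$ and a remainder. The remainder is odd and contributes at most $\|\phi''\|_{L^\infty}$. The first part contributes at most $\|\phi'\|_{L^1}$. After integration by parts it also contributes at most $2\|\phi\|_{L^\infty}$, because $\phi\ge0$. Averaging these two bounds gives $|\Re\HH\phi'|\le\frac\pi2(\kappa_0+\kappa_1+\kappa_2)$. By the Poisson formula, the integral in \eqref{Pen} is an average of values of $\HH\phi'$. So the infimum is at least $1-\pi/4$.

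For the other reading of the norm, Cauchy--Schwarz gives
\[
|\HH\phi'|\le\int_0^\infty s|\hat\phi(s)|\,ds\le\tfrac\pi2\|\phi-\phi''\|\le\tfrac{\pi^2}4\big(\tfrac{3\pi}8\big)^{1/2}\|\jb v^{2d}(1-\Delta)\Phi_0\|_{L^\infty},
\]
and the last constant is less than $3$.
\end{proof}

\section{Bounds on the dielectric constant and the collision operator}
\subsection{Preliminaries}
We treat the Gaussian case (G) of Theorem \ref{T2} and the polynomial case (P) of Theorem \ref{T3} together:
\[
\begin{array}{lllll}
\text{(G)}&\Phi_*=M,&W=M^{-1/2},&\omega(u)=e^{|u|},&\beta=4,\\[2pt]
\text{(P)}&\Phi_*=\Phi_0,&W=\jb v^m,&\omega(u)=1,&\beta=4+\frac{d-1}2.
\end{array}
\]
In both cases $\int(|k|^{-2}+|k|^{\beta-2})d\nu<\infty$. We discard the trivial cases $\V=0$ and $\Phi_0=0$. From now on $\hbar$ is small, and constants are independent of $\hbar$ and $k$.

Let $\X^n$ have the norm $\|F\|_{(n)}^2=\sum_{j\le n}\|W\nabla^jF\|^2$, and let $(F,P)=\int FPW^2$. In case (P), $\X^n=H^n_m$. In case (G), $\|\sqrt Mg\|_{(n)}=\|g\|_n$.

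Let $[F](u)$ and $z(u)$ be the $L^2$ norms of $WF$ and $W^{-1}$ on the hyperplane $\hat k\cdot v=u$. Up to a constant, $z$ is $e^{-u^2/4}$ or $\jb u^{-m+(d-1)/2}$. Therefore
\begin{equation}\label{z}
|RF|\le z[F],\qquad\lim_{|u|\to\infty}\jb u^4\omega^3z=0,\qquad\sup_u[F]\le\|F\|_{(1)}.
\end{equation}
The last bound follows by integrating $\partial_uF^2$ from infinity, since $W$ increases with $|u|$.

Fix $\rho\in(0,1]$, with $\rho=1$ in case (G) and $\rho$ given by Lemma \ref{slab} in case (P). Let $\nu_\hbar$ be the restriction of $\nu$ to $\{h\le\rho\}$. We always write $G=WF$, and define
\[
|F|_k=\|\jb u^{-2}DG\|+\|\jb u^{-2}G\|,\qquad\tn F^2=\int|F|_k^2\,d\nu_\hbar .
\]
Note that $\int_{\mathbb S^{d-1}}\jb u^{-4}d\hat k\simeq\jb v^{-1}$, so $\|\jb v^{-1/2}G\|\lesssim\tn F$. For $|s|\le1$ and $j\le1$ we have $|\partial_s^jW^{\pm1}(v+s\hat k)|\lesssim\omega W^{\pm1}(v)$. With $D(fg)=Af\,Dg+Df\,Ag$, this gives, for $0\le h\le1$,
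\begin{equation}\label{Leib}
|WTF|+|W^{-1}D(W^2F)|\lesssim\omega\,(|DG|+A|G|).
\end{equation}
From \eqref{z}, \eqref{Leib} and $H^1(\R)\subset L^\infty$ we deduce, for $0\le h\le1$,
\begin{equation}\label{Y}
\|Y\|_{L^\infty}\lesssim\|F\|_{(2)},\qquad\|\jb u^{-2}Y\|_{L^2(\R)}\lesssim|F|_k,\qquad\text{if } Y=\omega^{-1}[TF]\text{ or }Y=\HH RDF .
\end{equation}
The bound $\|\HH RDF\|_{L^\infty}\lesssim\|RF\|_{H^2(\R)}\lesssim\|F\|_{(2)}$ holds for every $h$. Since $|k|\V$ is bounded, the same argument gives
\[
|\e_\hbar(\Phi)-\e_0(\Phi_*)|\lesssim\|\Phi-\Phi_*\|_{(2)}+\hbar\|\Phi_*\|_{(3)}.
\]
In case (G), $\e_0(M)=1+\V\HH\gamma'$, where $\gamma=RM$ is the standard Gaussian. The function $\HH\gamma'$ is continuous and vanishes at infinity. It is real only at $u=0$, where it equals $1$. As $\inf\V>-1$, compactness gives $\inf|\e_0(M)|>0$. So in both cases, for small $\delta$ and $\hbar$,
\[
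|\e_\hbar(\Phi)|\simeq1\quad\text{on}\quad\U=\{\Phi:\|\Phi-\Phi_*\|_{(2)}<\delta\}.
\]

\subsection{Non-linear estimates}
Let $Q_\hbar^{(p)}$ be the $p$-th derivative of $Q_\hbar$ with respect to $\Phi$.

\begin{prop}\label{NL}
Let $\Phi\in\U$, $p\ge1$ and $\Pi=\prod_{i=2}^p\|F_i\|_{(2)}$.
\begin{enumerate}
\item[(i)] For $\hbar\ge0$, $|(Q_\hbar^{(p)}(\Phi)[F_1,\dots,F_p],P)|\lesssim\tn P\,\tn{F_1}\,\Pi$. The region $h>\rho$ contributes at most $\hbar^2$ times this bound.
\item[(ii)] For $\hbar>0$, $\|Q_\hbar^{(p)}(\Phi)[F_1,\dots,F_p]\|_{(0)}\lesssim\hbar^{-2}\|F_1\|_{(0)}\Pi$.
\item[(iii)] If $\Phi$ stays in a bounded set of $\X^5$, then $\|Q_0(\Phi)\|_{(0)}\lesssim1$ and $\|Q_0'(\Phi)F\|_{(0)}\lesssim\|F\|_{(5)}$. Both bounds also hold for $\hbar^{-2}(Q_\hbar-Q_0)$.
\end{enumerate}
\end{prop}
\begin{proof}
\step1 \emph{Small jumps, $0\le h\le\rho$.} The derivative $\J_k^{(p)}=\J_k^{(p)}(\Phi)[F_1,\dots,F_p]$ is a finite sum of terms
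\begin{equation}\label{term}
Z=b(k,u)\,(RT'F')\,(TF)\prod_iY_i .
\end{equation}
Here $b$ is bounded, $T,T'\in\{A,D\}$, $F,F'\in\{\Phi,F_1,\dots,F_p\}$, and $Y_i$ is $\HH RDF_i$ or its conjugate. Each $F_i$ occurs exactly once in $Z$. By \eqref{z},
\[
\jb u^2\omega[Z]\lesssim\jb u^{-2}\,\frac{[T'F']}\omega\,\frac{[TF]}\omega\prod_i|Y_i|.
\]
Using \eqref{Y}, put the factor containing $F_1$ in $L^2$ and the others in $L^\infty$:
\begin{equation}\label{small}
\|\jb u^2\omega W\J_k^{(p)}\|\lesssim|F_1|_k\,\Pi .
\end{equation}
As $D$ is skew-adjoint, \eqref{Leib} gives $|(D\J_k^{(p)},P)|\lesssim|P|_k|F_1|_k\Pi$. Also $\|WD\J_k^{(p)}\|\lesssim h^{-2}\|F_1\|_{(0)}\Pi$. Integration against $\nu_\hbar$ gives (i) and (ii) for this region.

\step2 \emph{Large jumps, $h>\rho$.} With $v'=v\pm\hbar k$ and $u'=u\pm h$,
\[
D\J_k=h^{-2}\sum_\pm|\e_\pm|^{-2}\big(\Phi(v')R\Phi(u)-\Phi(v)R\Phi(u')\big).
\]
The quantity $z(u)W(v)/W(v')$ equals $z(u')$ in case (G). In case (P) it is at most $z(u)+z(u')(\jb u/\jb{u'})^{(d-1)/2}$. Since $\jb u/\jb{u'}$ and its inverse are $O(h)$,
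\[
z(u')+z(u)W(v)/W(v')\lesssim h^\beta(\jb u+\jb{u'})^{-4}.
\]
Hence $\jb u^2[D\J_k^{(p)}]$ is bounded by a sum of terms
\[
h^{\beta-2}(\jb u+\jb{u'})^{-2}\,[F](u)\,[F'](u')\prod_i|Y_i(u\pm\tfrac h2)|.
\]
In this region $\|\HH RDF_1\|_{L^2(\R)}\lesssim\|RF_1\|_{L^2(\R)}\lesssim\|\jb u^{-2}WF_1\|$. As in Step 1, we get
\[
\|\jb u^2WD\J_k^{(p)}\|\lesssim h^{\beta-2}\|\jb u^{-2}WF_1\|\,\Pi .
\]
This also holds for $p=0$, with $F_1=\Phi$. Cauchy--Schwarz in $\hat k$ and the bound $\int h^{\beta-2}d\nu\lesssim\hbar^2$ complete (i) and (ii).

\step3 \emph{Proof of} (iii). Let $\J^0_k$ be the flux for $\hbar=0$. By Taylor's formula, $A-1$ and $D-\partial_u$ are $h^2/8$ and $h^2/24$ times averages of translates of $\partial_u^2$ and $\partial_u^3$. So, for $h\le\rho$,
\[
\|W(D\J_k-\partial_u\J_k^0)\|\lesssim\|\omega W\partial_u(\J_k-\J^0_k)\|+h^2\|\omega W\partial_u^3\J_k^0\|\lesssim h^2 .
\]
For the last bound, expand into products as in \eqref{term}. Each factor carries at most four derivatives of $\Phi$. The factors containing $R$ are thus controlled in $L^\infty$ by $\|\Phi\|_{(5)}$, with the same weights as in Step 1, and the remaining factor is put in $L^2$.

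Likewise $\|W\partial_u\J_k^0\|\lesssim1$. For $h>\rho$, Step 2 then bounds the difference by $h^{\beta-2}$. We conclude by integrating against $\nu$. Differentiating in $\Phi$ gives products of the same kind, with one factor containing $F$.
\end{proof}

The operators $A,D,R,\HH$ commute with $\nabla_v$. Hence, for $1\le|\alpha|\le n$,
\begin{equation}\label{Faa}
\partial^\alpha Q_\hbar(\Phi)=Q_\hbar'(\Phi)\partial^\alpha\Phi+\sum_{p\ge2}\ \sum_{\substack{\alpha_1+\dots+\alpha_p=\alpha\\\alpha_i\ne0}}c_{\alpha_1\dots\alpha_p}Q_\hbar^{(p)}(\Phi)[\partial^{\alpha_1}\Phi,\dots,\partial^{\alpha_p}\Phi].
\end{equation}
If $n\ge4$, all the $\alpha_i$ but the longest satisfy $|\alpha_i|+2\le n$. By (ii), $Q_\hbar:\U\cap\X^n\to\X^n$ is then Lipschitz on bounded sets, for each $\hbar>0$. The Cauchy--Lipschitz theorem gives a unique local solution of \eqref{QLB}. It continues as long as it stays bounded in $\X^n$ and away from $\partial\U$.

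\subsection{Two properties of the discrete difference norm}
Let $\sigma(x)=\min(x^2,\hbar^{-2})$. The symbol of $D$ is $2i\sin(h\hat k\cdot\xi/2)/h$, and
\begin{equation}\label{symb}
\int h^{-2}\sin^2(hx/2)\,d\nu_\hbar\simeq\sigma(x)\qquad(x\in\R).
\end{equation}
The upper bound holds because $\int(1+|k|^{-2})d\nu<\infty$. For the lower bound, restrict $k$ to a fixed ball of positive $\nu$-measure. The integral becomes $\hbar^{-2}\phi(\hbar x)$, where $\phi$ is continuous and positive away from $0$. It behaves like $cy^2$ at $y=0$, and has a positive limit at infinity by the Riemann--Lebesgue lemma.

\begin{lemma}\label{comp}
For each $v_0\in\R^d$,
\[
\tn F^2\lesssim\int\|\mathbf 1_{|\hat k\cdot(v-v_0)|\le2\rho}DG\|^2d\nu_\hbar+\|\jb v^{-1/2}G\|^2 .
\]
\end{lemma}
\begin{proof}
By translating $G$, assume $v_0=0$. Take $\chi\in C_c^\infty(B_{\rho/2})$ with $\|\chi\|=1$, and let $\chi_y=\chi(\cdot-y)$. In $D(\chi_yG)=(\chi_y)_+DG+(D\chi_y)G_-$, all terms are supported in $|v-y|\le\rho$. Therefore
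\begin{align*}
\|\jb u^{-2}DG\|^2&\lesssim\int\jb{\hat k\cdot y}^{-4}\|D(\chi_yG)\|^2dy+\|\jb u^{-2}G\|^2,\\
\int\mathbf 1_{|\hat k\cdot y|\le\rho}\|D(\chi_yG)\|^2dy&\lesssim\|\mathbf 1_{|u|\le2\rho}DG\|^2+\|\jb u^{-2}G\|^2 .
\end{align*}
As $\nu_\hbar$ is radial, Plancherel and \eqref{symb} reduce the lemma to
\begin{equation}\label{sph}
\int_{\mathbb S^{d-1}}\jb{\hat k\cdot y}^{-4}\sigma(\hat k\cdot\xi)\,d\hat k\lesssim\int_{\mathbb S^{d-1}}\mathbf 1_{|\hat k\cdot y|\le\rho}\,\sigma(\hat k\cdot\xi)\,d\hat k .
\end{equation}
Take $y$ along the first axis. Write $\xi=(\xi_1,\xi')$ and $\hat k=(\sin\vartheta,k'\cos\vartheta)$, with $|\vartheta|\le\frac\pi2$ and $k'\in\mathbb S^{d-2}$. We have $\sigma(x+x')+\sigma(x-x')\simeq\sigma(x)+\sigma(x')$. By symmetry in $\vartheta$, we may thus replace $\sigma(\hat k\cdot\xi)$ on both sides by $\sigma(\xi_1\sin\vartheta)+\sigma(k'\cdot\xi'\cos\vartheta)$. Since $\sigma(\xi_1\sin\vartheta)\lesssim\jb{\hat k\cdot y}^2\sigma(\xi_1/\jb y)$, the left side of \eqref{sph} is at most a constant times
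\[
\jb y^{-1}\Big(\sigma(\xi_1/\jb y)+\int\sigma(k'\cdot\xi')\,dk'\Big).
\]
On the right side, the region $\rho/2\le\jb y|\vartheta|\le\rho$ already contributes a fixed fraction of this.
\end{proof}

\begin{lemma}\label{cpt}
Let $\hbar_j\to0$. Suppose that $\tn{F_j}\le1$ for $\hbar=\hbar_j$, and that $F_j\to0$ in distributions. Then $F_j\to0$ in $L^2_{\rm loc}$, and
\[
\int\|\jb u^2\omega^2RTF_j\|_{L^2(\R)}^2\,d\nu_{\hbar_j}\to0 .
\]
\end{lemma}
\begin{proof}
Take $\chi\in C_c^\infty$ with $\chi=1$ on $B_{\ell+1}$ and $|\chi|,|\nabla\chi|\le1$. Then $\tn{(1-\chi)F_j}\lesssim1$, and $T((1-\chi)F_j)$ vanishes on $B_\ell$. In \eqref{z} we may therefore compute $z$ outside $B_\ell$ only, and then $\sup\jb u^4\omega^3z\to0$ as $\ell\to\infty$. By \eqref{Y}, the contribution of $(1-\chi)F_j$ is small for large $\ell$, uniformly in $j$.

Now fix $\chi$ and let $f_j=\chi F_j$. Then $\hat f_j\to0$ pointwise and boundedly. By \eqref{symb}, $\int(1+\sigma(|\xi|))|\hat f_j|^2$ is bounded. The slice formula $\widehat{Rf}(s)=\hat f(s\hat k)$ and \eqref{symb} give
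\[
\|f_j\|^2+\int\|RTf_j\|^2_{L^2(\R)}d\nu_{\hbar_j}\lesssim\int\Big(1+\frac{1+\sigma(|\xi|)}{|\xi|^{d-1}}\Big)|\hat f_j|^2d\xi .
\]
For $\lambda\ge1$, the region $|\xi|\le\lambda$ contributes $o(1)$ by dominated convergence. The rest is $O(1/\lambda)$ once $\hbar_j\le1/\lambda$, because $d\ge2$. Finally, the weight $\jb u^2\omega^2$ is bounded on the support of $RTf_j$.
\end{proof}

\section{Perturbative solutions of the quantum Lenard--Balescu equation}
We are in case (G). Call $F$ \emph{centered} if $\int(1,v,|v|^2)F=0$. Derivatives of centered functions are centered.

\subsection{Dissipation estimate}
\begin{prop}\label{coG}
For small $\delta$ and $\hbar>0$, every $\Phi\in\U$ and every centered $F\in\X^0$ satisfy
\[-(Q_\hbar'(\Phi)F,F)\ge c\tn F^2.\]
\end{prop}
\begin{proof}
By Proposition \ref{NL}(i) with $p=2$, it suffices to take $\Phi=M$. Write $F=Mf$ and $M=\gamma(u)M^\perp$. The numerator of $\J_k$ vanishes at $M$, so
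\[
\J_k'(M)F=|\e|^{-2}\gamma_+\gamma_-M^\perp\big(Df-R(M^\perp Df)\big).
\]
Consequently
\begin{equation}\label{var}
-(Q_\hbar'(M)F,F)\gtrsim\iint\gamma_+\gamma_-M^\perp\big|Df-R(M^\perp Df)\big|^2dv\,d\nu_\hbar=\mathcal E_1(F)-\mathcal E_2(F),
\end{equation}
where
\[
\mathcal E_1=\iint\gamma_+\gamma_-M^\perp|Df|^2dv\,d\nu_\hbar,\qquad\mathcal E_2=\iint\frac{|A\gamma\,RDF-D\gamma\,RAF|^2}{\gamma_+\gamma_-}\,du\,d\nu_\hbar .
\]
If the claim fails, there are $\hbar_j\to0$ and centered $F_j$ with $\tn{F_j}=1$ and $(\mathcal E_1-\mathcal E_2)(F_j)\to0$. Along a subsequence, $G_j$ converges weakly in $L^2(\jb v^{-1}dv)$. The corresponding limit $F=Mf$ is centered.

\step1 \emph{The limit is zero.} Test $Df_j-R(M^\perp Df_j)$ against $\xi(k)\cdot\nabla\phi(v)$, where $\phi\in C_c^\infty$ and $\xi(k)\perp k$ is bounded with compact support. The second term depends only on $(k,u)$ and drops out. By \eqref{var}, we get in the limit $\int\xi(k)\cdot S\hat k\,d\nu=0$, where $S=\int f\nabla^2\phi$. So every direction is an eigenvector of $S$, and $S$ is scalar.

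Thus $\nabla^2f=\lambda\,\mathrm{Id}$ for some distribution $\lambda$. For $l\ne i$ we have $\partial_i\lambda=\partial_l(\partial_i\partial_lf)=0$. Hence $f$ is a combination of $1,v,|v|^2$, and centering gives $f=0$. Since $(A\gamma+|D\gamma|)^2\lesssim\omega^2\gamma_+\gamma_-$, Lemma \ref{cpt} yields $\mathcal E_2(F_j)\to0$. Therefore $\mathcal E_1(F_j)\to0$.

\step2 \emph{Lower bound on $\mathcal E_1$.} The integrand of $\mathcal E_1$ is $h^{-2}(\sqrt{\gamma_-}G_+-\sqrt{\gamma_+}G_-)^2$. Expanding it,
\[
\mathcal E_1=\iint\big(\sqrt{\gamma_+\gamma_-}\,|DG|^2+U_h(u)G^2\big)dv\,d\nu_\hbar,\qquad U_h=\sum_\pm\frac{\gamma(u\pm h)-\sqrt{\gamma(u)\gamma(u\pm h)}}{h^2}.
\]
For $h\le1$ we have $|U_h|\lesssim e^{-u^2/4}$ and $\int U_h\,du=2h^{-2}(1-e^{-h^2/8})\gtrsim1$. As $|v|\to\infty$,
\[
|v|\int_{\mathbb S^{d-1}}U_h(\hat k\cdot v)\,d\hat k=|\mathbb S^{d-2}|\int_{-|v|}^{|v|}U_h(u)\Big(1-\frac{u^2}{|v|^2}\Big)^{\frac{d-3}2}du\longrightarrow|\mathbb S^{d-2}|\int U_h\,du,
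\]
uniformly in $h$. Hence $\int U_h\,d\nu_\hbar\ge c\jb v^{-1}-C\mathbf 1_{|v|\le C}$. Lemmas \ref{comp} and \ref{cpt} now give
\[
1=\tn{F_j}^2\lesssim\mathcal E_1(F_j)+\|G_j\|^2_{L^2(B_C)}\to0,
\]
a contradiction.
\end{proof}

\subsection{Cauchy theory}
Every Maxwellian factorizes along $\R k\oplus k^\perp$, so its flux vanishes. Also $R\J_k=0$, while $D$ maps $1,v,|v|^2$ to functions of $u$. Hence $Q_\hbar(\Phi)$ is always centered.

Let $\Phi$ be the local solution with datum $M+\sqrt Mg_0$, and let $M'$ be the Maxwellian with the same mass, momentum and energy. It depends smoothly on these moments, so $\|M'-M\|_{(r+2)}\lesssim\|g_0\|$. The difference $F=\Phi-M'$ stays centered.

Assume that $\Phi\in\U$ and $\|F\|_{(r)}\le1$. We claim that, for $|\alpha|\le r$,
\begin{equation}\label{enG}
\frac d{dt}\|\partial^\alpha F\|_{(0)}^2+c\tn{\partial^\alpha F}^2\le C\sum_{|\alpha'|<|\alpha|}\tn{\partial^{\alpha'}F}^2 .
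\end{equation}
For $\alpha=0$, apply Proposition \ref{coG} to $\partial_tF=\int_0^1Q_\hbar'(M'+sF)F\,ds$. For $\alpha\neq0$, subtract \eqref{Faa} at $M'$ from \eqref{Faa} at $\Phi$, and expand the arguments using $\Phi=M'+F$. The main term $Q_\hbar'(\Phi)\partial^\alpha F$ is handled by Proposition \ref{coG}. The other terms are of two kinds, both bounded by Proposition \ref{NL}(i).
\begin{itemize}
\item Some arguments are derivatives of $F$, of order less than $|\alpha|$. Take the highest one as $F_1$.
\item The term is $\int_0^1Q_\hbar^{(p+1)}(M'+sF)[F,\partial^{\alpha_1}M',\dots,\partial^{\alpha_p}M']\,ds$. Take $F_1=F$.
\end{itemize}
Young's inequality then gives \eqref{enG}. Multiplying by $\lambda^{|\alpha|}$, with $\lambda$ small, and summing, we obtain
\begin{equation}\label{glob}
\|F(t)\|_{(r)}^2+\sum_{|\alpha|\le r}\int_0^t\tn{\partial^\alpha F}^2\lesssim\|g_0\|_r^2 .
\end{equation}
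For small $\delta_0$, the two assumptions therefore persist. The solution is global, and the first part of Theorem \ref{T2} is proved.

\begin{remark}\label{C1}
Take $g_0=\kappa|v|^2\sqrt M$ with $\kappa>0$ small. The solution is not stationary, since \eqref{glob} would then force it to be Maxwellian. Now $\|\cdot\|_r^2$ is the quadratic form of a polynomial in $-\Delta+|v|^2/4$, and this operator preserves the span of $(1,v,|v|^2)\sqrt M$. The conservation laws thus give $\|g_\hbar(t)\|_r^2=\|g_0\|_r^2+\|g_\hbar(t)-g_0\|_r^2$, which rules out $C=1$.
\end{remark}

\subsection{Semi-classical limit}\label{lim}
Let $0<\hbar'\le\hbar$, and write
\begin{equation}\label{diff}
\partial_t(\Phi_\hbar-\Phi_{\hbar'})=\big(Q_\hbar(\Phi_\hbar)-Q_\hbar(\Phi_{\hbar'})\big)+(Q_\hbar-Q_{\hbar'})(\Phi_{\hbar'}).
\end{equation}
The difference $\Phi_\hbar-\Phi_{\hbar'}$ is centered. By Proposition \ref{coG} and the convexity of $\U$, its scalar product with the first term is non-positive. Since $Q_\hbar-Q_{\hbar'}$ vanishes at $M$, Proposition \ref{NL}(iii) bounds the second term by $C\hbar^2\|g_0\|_r$ in $\X^0$. Thus
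\[
\|(\Phi_\hbar-\Phi_{\hbar'})(t)\|_{(0)}\le C\hbar^2t\,\|g_0\|_r .
\]
So $\Phi_\hbar$ has a limit $\Phi_\infty$, with the stated rate. By \eqref{glob} and interpolation, the convergence is weak in $\X^r$ and strong in $\X^{r-1}$, locally uniformly in time. By \eqref{small}, $Q_0$ is continuous from $\U$ to distributions. Together with Proposition \ref{NL}(iii), this shows that $\Phi_\infty$ solves \eqref{CLB}.

It remains to check continuity in time in $\X^r$. Let $\mathcal Y$ be the space of $F\in\X^0$ for which $\tn F$ is finite at $\hbar=0$. Truncation and mollification show that $C_c^\infty$ is dense in $\mathcal Y$. By \eqref{glob} and weak lower semicontinuity, $\partial^\alpha\Phi_\infty\in L^2_{\rm loc}(\R^+,\mathcal Y)$ for $|\alpha|\le r$. By \eqref{Faa} and Proposition \ref{NL}(i), its time derivative lies in $L^2_{\rm loc}(\R^+,\mathcal Y')$. For a Hilbert triple $\mathcal Y\subset\X^0\subset\mathcal Y'$, these two properties imply continuity in $\X^0$ \cite[Chapter 1]{LM}.

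Finally, Proposition \ref{NL} shows that $Q_\hbar'(M)$ maps $\X^r$ to $\X^0$ for $\hbar\ge0$, and is bounded on $\X^0$ for $\hbar>0$. By Duhamel's formula, our solutions are therefore mild solutions in the semigroup sense of \cite{LB}, and for $\hbar>0$ the two notions agree. This proves Theorem \ref{T2}.\qed

\section{Non-perturbative solutions of the quantum Lenard--Balescu equation}
We are in case (P).

\subsection{Dissipation estimate}
\begin{lemma}\label{slab}
There are $v_0\in\R^d$, $\rho\in(0,1]$ and $c>0$ such that $R\Phi_0\ge c$ whenever $|\hat k\cdot(v-v_0)|\le3\rho$.
\end{lemma}
\begin{proof}
Choose an $L^2$-Lebesgue point $v_0$ of $\Phi_0$ and $\nabla\Phi_0$ with $\Phi_0(v_0)>0$. As $\rho\to0$, $\Phi_0(v_0+\rho\,\cdot)$ tends to the constant $\Phi_0(v_0)$ in $H^1(B_4)$. For small $\rho$, the trace inequality bounds from below its integrals over all hyperplane sections of $B_4$ that meet $\overline{B_3}$. Since $\Phi_0\ge0$, the claim follows.
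\end{proof}

\begin{prop}\label{coP}
For small $\delta$ and $\hbar>0$, every $\Phi\in\U$ and every $F\in\X^0$ satisfy
\[-(Q_\hbar'(\Phi)F,F)\ge c\tn F^2-C\|F\|_{(0)}^2.\]
\end{prop}
\begin{proof}
Again it suffices to take $\Phi=\Phi_0$. If the claim fails, there are $\hbar_j\to0$ and $F_j$ with $\tn{F_j}=1$ and
\[-(Q_{\hbar_j}'(\Phi_0)F_j,F_j)+j\|F_j\|_{(0)}^2\le1/j.\]
By Proposition \ref{NL}(i), $\|F_j\|_{(0)}\to0$ and the region $h>\rho$ contributes $o(1)$.

Consider the terms \eqref{term} in which $F_j$ stands under $R$. They contribute at most $C\int\|\jb u^2RTF_j\|_{L^2(\R)}|F_j|_k\,d\nu_{\hbar_j}$, which is $o(1)$ by Lemma \ref{cpt}. We are left with
\[
\iint|\e|^{-2}\big((RA\Phi_0)DF_j-(RD\Phi_0)AF_j\big)D(W^2F_j)\,dv\,d\nu_{\hbar_j}\le o(1).
\]
By the product rule, both $WDF_j$ and $W^{-1}D(W^2F_j)$ have the form $b\,DG_j+O(A|G_j|)$, with positive coefficients $b\simeq1$. Since $|RT\Phi_0|\lesssim\jb u^{-4}$, every term containing $A|G_j|$ or $AF_j$ is $O(\|F_j\|_{(0)})$. Hence $\iint(RA\Phi_0)|DG_j|^2dv\,d\nu_{\hbar_j}\to0$. Lemmas \ref{slab} and \ref{comp} give $\tn{F_j}\to0$, a contradiction.
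\end{proof}

\subsection{Cauchy theory and semi-classical limit}
\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Phi$ be the local solution in $\X^n$. It is also unique in $\X^{n-1}$, since $n-1\ge4$. Assume that $\|\Phi-\Phi_0\|_{(2)}\le\delta/2$ and $\|\Phi\|_{(n)}\le\|\Phi_0\|_{(n)}+1$. Proposition \ref{NL}(iii) then gives $\|\partial_t\Phi\|_{(0)}\lesssim1$.

In case (P) we have $\tn F\lesssim\|F\|_{(1)}$. By Proposition \ref{NL}(i), the terms with $p\ge2$ in \eqref{Faa}, tested against $\partial^\alpha\Phi$, are therefore $O(\tn{\partial^\alpha\Phi})$. With Proposition \ref{coP}, we get
\[
\frac d{dt}\|\Phi\|_{(n)}^2+c\sum_{|\alpha|\le n}\tn{\partial^\alpha\Phi}^2\le C .
\]
Interpolation between $\X^0$ and $\X^5$ also gives $\|\Phi(t)-\Phi_0\|_{(2)}\lesssim t^{3/5}$. The two assumptions thus persist up to a time $t_*$ independent of $\hbar$.

Finally, apply Propositions \ref{coP} and \ref{NL}(iii) to \eqref{diff}:
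\[
\frac d{dt}\|\Phi_\hbar-\Phi_{\hbar'}\|_{(0)}\le C\|\Phi_\hbar-\Phi_{\hbar'}\|_{(0)}+C\hbar^2 .
\]
Hence $\|(\Phi_\hbar-\Phi_{\hbar'})(t)\|_{(0)}\lesssim\hbar^2t$ on $[0,t_*]$. By interpolation, $\Phi_\hbar$ converges in $C([0,t_*],\X^{n-1})$. The limit solves \eqref{CLB}, as in Section \ref{lim}.
\end{proof}

\end{document}
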